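\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\const}{\mathrm{const}}

\begin{document}

\title{Two-Photon Bound States and the Quantum Markov Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Markov limit of emission, absorption and scattering
interactions in finitely many channels, with scattering of arbitrary
strength. We find the exact condition on the scattering coefficients under
which the limit is always the expected quantum stochastic evolution: certain
explicit vectors must be orthogonal to the two-photon bound states of zero
energy. The condition holds generically, but it can fail in two channels, and
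we compute a limit which is not Markovian. We also give rates of convergence.
In one channel we prove the limit for every integrable two-point function and
every self-adjoint scattering coefficient, bounded or not.
\end{abstract}

\section{Introduction}

A quantum stochastic differential equation \cite{HP} is meant to describe a
system which emits, absorbs and scatters the quanta of a field with very short
memory. To justify it, one starts from a regular field and lets the
correlation time tend to zero. Gough \cite{G04,G05} explained this limit with
Goldstone diagrams. Those having a contraction between non-consecutive times
die out, and the rest form a geometric series in the scattering coefficient.
The sum of that series makes sense for scattering of any strength, so one
might guess that the smallness condition in the proof is an artefact of the
method. We shall see that the guess is right for one channel and wrong for
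two, and we shall find the condition that replaces smallness.

Without scattering, the limit goes back to Accardi, Frigerio and Lu
\cite{AFL}, with a stronger form due to Derezi\'nski and De Roeck \cite{DdR}.
With small scattering, convergence of matrix elements was obtained from an
extension of Pul\'e's inequality \cite{Pule}, for one channel in
\cite{G04,G05} and for several in \cite{G06}. The result closest to ours is
that of Bouten, Gohm, Gough and Nurdin \cite{BGGN}. They prove strong
convergence without smallness for one channel, bounded coefficients, and white
noise smoothed by a non-negative $C_c^\infty$ function, and they suggest that
their method should extend to more channels. Memory produced by a damped
oscillator has its own theory of adiabatic elimination \cite{GvH,BvHS}. The
recent work of Reese \cite{Reese} admits gauge operators as driving processes,
but at the order $\lambda^{-1}$ of emission and absorption; the scattering
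term below has order $\lambda^{-2}$.

Our main result, Theorem \ref{main}, treats several channels without any
restriction on strength. Proposition \ref{atom} shows that some condition is
needed, even for the smoothing functions of \cite{BGGN}. Theorem \ref{rates}
gives genericity and rates, and Theorem \ref{one} removes the remaining
smoothness and boundedness assumptions on the two-point function and the
scattering coefficient in one channel. The idea of smearing the limiting
state by a second-quantized convolution is taken from \cite{BGGN}, and
correctors of the kind we add to it are a standard tool of singular
perturbation theory \cite{Kurtz}. What is new is the two-photon term that the
smearing leaves over, and its analysis.

\subsection{Regular Evolutions}

Let $\hh$ and $\kk$ be separable Hilbert spaces, for the system and for one
photon. Let $h$ be self-adjoint on $\kk$ and let $g_1,\dots,g_d\in\kk$. We put
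$g_j(\tau)=e^{i\tau h}g_j$ and discard the part of $\kk$ orthogonal to all
these vectors. Repeated Latin indices are summed over $1,\dots,d$ and Greek
ones over $0,\dots,d$. Throughout, the two-point function
$G_{jk}(\tau)=\langle g_j(\tau),g_k\rangle$ satisfies
\begin{equation}\label{G}
c^2:=\int_{\mathbb R}\|G(\tau)\|\,d\tau<\infty,\qquad \int_{\mathbb R}G(\tau)\,d\tau=1 .
\end{equation}
The second condition is a normalization: any invertible $\int G$ can be
brought to this form by a linear change of the $g_j$. Set
\[
K(\tau)=\int_\tau^\infty G\quad(\tau\ge0),\qquad \kappa=K(0),
\]
so that $\kappa+\kappa^\dagger=1$. Where stated, we also assume
\begin{equation}\label{moment}
\int_{\mathbb R}|\tau|\,\|G(\tau)\|\,d\tau<\infty ,
\end{equation}
which makes $K$ integrable. Since $G$ is integrable and uniformly continuous,
it vanishes at infinity. Hence $e^{-i\tau h}\to0$ weakly as $\tau\to\infty$.

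On the Bose Fock space $\Gamma(\kk)=\bigoplus\Gamma_n(\kk)$ we have the vacuum
$\Omega$, the exponential vectors $\varepsilon(\cdot)$, the fields
$A,A^\dagger$, the number operator $N$ and the free Hamiltonian
$H_f=d\Gamma(h)$. For $0<\lambda\le1$ let
\[
a_0(t)=1,\qquad a_j(t)=\lambda^{-1}A\big(g_j(t/\lambda^2)\big),\qquad
G^\lambda(t)=\lambda^{-2}G(t/\lambda^2),
\]
so that $[a_j(t),a_k^\dagger(s)]=G^\lambda_{jk}(t-s)$. The interaction is
\[
\Upsilon_t=E_{\alpha\beta}\otimes a_\alpha^\dagger(t)a_\beta(t),\qquad
E_{\alpha\beta}^\dagger=E_{\beta\alpha}.
\]
The $E_{\alpha\beta}$ are bounded operators on $\hh$, except in Theorem
\ref{one}. We call $\EE=(E_{jk})$, acting on $\hh\otimes\mathbb C^d$, the
\emph{scattering block}. The corresponding Schr\"odinger picture Hamiltonian is
\begin{gather*}
H_\lambda=\lambda^{-2}(H_f+W)+\lambda^{-1}V+E_{00},\\
W=E_{jk}A^\dagger(g_j)A(g_k),\qquad V=E_{j0}A^\dagger(g_j)+E_{0j}A(g_j).
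\end{gather*}

Let $\DD$ be the Fr\'echet space of vectors in $\hh\otimes\Gamma(\kk)$ for
which all the norms $\|\Psi\|_q=\|q^N\Psi\|$, $q\ge1$, are finite. The unitary
propagator $U^\lambda(t,s)$ of $\Upsilon_t$ is constructed in the usual way.
The scattering term preserves each $n$-photon space and is bounded there, so
it has a unitary propagator commuting with $N$. The remaining terms change $N$
by at most one and are bounded relative to $(N+1)^{1/2}$, so the Dyson series
in those terms converges in $\DD$ on finite-photon vectors. We write
$U_t(\lambda)=U^\lambda(t,0)$. Pairing with the evolution of finite-photon
vectors gives Duhamel's formula
\begin{equation}\label{duhamel}
\Psi_t-U^\lambda(t,s)\Psi_s=\int_s^tU^\lambda(t,r)\,(\partial_r+i\Upsilon_r)\Psi_r\,dr
\end{equation}
for every continuously differentiable path in $\DD$.

\subsection{A Three-Level Atom}

A solvable example shows what can go wrong. Take
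$\kk=L^2(\mathbb R)\oplus L^2(\mathbb R)$, with $h=i\,d/dx$ in each channel,
and $g_1=g\oplus0$, $g_2=0\oplus g$. Here $g$ is real and compactly supported,
with $\int g=1$, so that $\kappa=\frac12$. Suppose that
\begin{equation}\label{phi}
(h-\omega)\phi=g,\qquad \langle g,\phi\rangle\ne0
\end{equation}
for some real $\omega\ne0$ and $\phi\in\mathrm{Dom}\,h$. Then
$w=-1/\langle g,\phi\rangle$ is real. On $\hh=\mathbb C^3$ let
\[
E_{10}=|1\rangle\langle0|,\quad E_{20}=|2\rangle\langle1|,\quad
E_{11}=w,\quad E_{22}=-w,\quad E_{00}=E_{12}=0 .
\]
Photons in the two channels move under $h_\pm=h\pm w|g\rangle\langle g|$. We
have $h_+\phi=\omega\phi$, and complex conjugation turns $h_+$ into $-h_-$.
Each channel therefore has a bound state, and the two energies add up to zero.

Consider the diagram
\begin{center}
\setlength{\unitlength}{.1cm}
\begin{picture}(70,21)
\put(0,5){\dashbox{0.5}(70,0){ }}
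\thicklines
\put(10,5){\circle*{2}}\put(25,5){\circle*{2}}
\put(45,5){\circle*{2}}\put(60,5){\circle*{2}}
\put(35,5){\oval(20,10)[t]}\put(35,5){\oval(50,24)[t]}
\put(8,0){$t_4$}\put(23,0){$t_3$}\put(43,0){$t_2$}\put(58,0){$t_1$}
\put(34,18){$\omega$}\put(32,11){$-\omega$}
\end{picture}
\end{center}
in which each line has been dressed with all its scattering vertices. The
dressed lines contain undamped oscillations, and these cancel between $t_2$
and $t_3$. This suggests that the diagram survives the limit, although its
outer contraction is not time-consecutive. We now confirm that the limit is
anomalous.

\begin{proposition}\label{atom}
Let $\mu$ be the spectral measure of $h_+$ in the vector $g$, and put
$\beta_x=\mu(\{x\})/x$ at each of its atoms $x$. For all large $p$,
\begin{equation}\label{anomalous}
\lim_{\lambda\to0}\int_0^\infty e^{-pt}\langle0\otimes\Omega|U_t(\lambda)|0\otimes\Omega\rangle\,dt
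=\Big(p+\frac1{2+iw}+\sum_x\frac{\beta_x^2}{p-i\beta_x}\Big)^{-1}.
\end{equation}
The vacuum expectations of $U_t(\lambda)$ do not converge to a semigroup on
$\hh$. In particular, no quantum stochastic differential equation on $\hh$
with constant coefficients describes the limit.
\end{proposition}

\begin{proof}
The function $F(z)=\int_0^\infty e^{-z\tau}G_{11}(\tau)d\tau$ is entire, and the
resolvent identity gives
\[
F_\pm(z):=\langle g,(z+ih_\pm)^{-1}g\rangle=\frac{F(z)}{1\pm iwF(z)} .
\]
So $F_\pm$ are analytic near some disc $|z|\le2x_0$, with
$F_\pm(0)=(2\pm iw)^{-1}$, and $\mu$ has no atoms in $[-x_0,x_0]$.

Starting from $|0\otimes\Omega\rangle$, the atom can only be at level $0$ with
no photons, at level $1$ with one photon in channel $1$, or at level $2$ with
one photon in each channel. Taking Schur complements of $p+iH_\lambda$ twice
shows that the Laplace transform in \eqref{anomalous} equals
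\[
\Big(p+\int\frac{\mu(dx)}{D_1(x)}\Big)^{-1},\qquad
D_1(x)=ix+\lambda^2p+\lambda^2F_-(\lambda^2p+ix).
\]
Compare $D_1$ with $D_2(x)=ix+\lambda^2p+\lambda^2F_-(0)$, for which
\[
\int D_2^{-1}d\mu=F_+\big(\lambda^2p+\lambda^2F_-(0)\big)\longrightarrow(2+iw)^{-1}.
\]

For $|x|\le x_0$ and small $\lambda$, both $|D_1|$ and $|D_2|$ are at least
$\max(\lambda^2p,\,|x|-\const\,\lambda^2)$, while
$|D_1-D_2|\le\const\,\lambda^2(\lambda^2+|x|)$. Hence
$|D_1^{-1}-D_2^{-1}|\le\const\,\lambda^2/(\lambda^2+|x|)$, and this region
contributes nothing to the limit of $\int(D_1^{-1}-D_2^{-1})d\mu$.

For $|x|>x_0$, note that the spectral measure of $h_-$ is the reflection of
$\mu$. So $\lambda^2F_-(\lambda^2p+ix)$ is bounded by $\|g\|^2/p$ and tends to
$\mu(\{x\})/p$. If $p\ge2\|g\|^2/x_0$, dominated convergence gives the
contribution
\[
\sum_x\mu(\{x\})\Big(\frac1{ix+\mu(\{x\})/p}-\frac1{ix}\Big)=\sum_x\frac{\beta_x^2}{p-i\beta_x}.
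\]
This proves \eqref{anomalous}.

The vacuum expectation of $U_t(\lambda)$ maps $|0\rangle$ to a multiple of
itself. A limiting semigroup would thus give a transform $(p+\const)^{-1}$.
But $\omega$ is an atom, so the sum in \eqref{anomalous} behaves like a
positive multiple of $1/p$ for large $p$.
\end{proof}

To satisfy \eqref{phi}, take $\omega=2\pi$ and
$g=1_{[0,1]}(x)(1+m\cos4\pi x)$ with $m^2\ne6$. Writing
$g=\sum_{n=0,\pm2}c_ne^{-2\pi inx}$ on $[0,1]$, we find
\[
\phi=1_{[0,1]}\sum_{n=0,\pm2}c_n\frac{e^{-2\pi inx}-e^{-2\pi ix}}{2\pi(n-1)},
\qquad w=\frac{2\pi}{1-m^2/6}.
\]
For $m=0$ we have $F(z)=(z-1+e^{-z})/z^2$. The only atom is then $x=2\pi$, of
mass $\frac12$, and $\beta_x=1/4\pi$. Convolving this $g$ and $\phi$ with a
narrow smooth probability density preserves \eqref{phi}, and gives an example
with $0\le g\in C_c^\infty$. So the theorem of \cite{BGGN} does not extend to
two channels. On the other hand, $\|\kappa\EE\|=|w|/2$ is as small as we like
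when $m$ is large. So convergence of the geometric series of time-consecutive
diagrams is not sufficient in two channels either.

\section{Quantum Stochastic Calculus}

Let $\Lambda^{\alpha\beta}_t$ be the fundamental processes on
$\Gamma(L^2(\mathbb R;\mathbb C^d))$. We use the notation $\DD$ and
$\|\cdot\|_q$ over this Fock space too. For bounded $L_{\alpha\beta}$, the
equation
\[
dU_t=L_{\alpha\beta}U_t\,d\Lambda_t^{\alpha\beta},\qquad U_0=1,
\]
has a unique solution, given by iteration. It is unitary provided that
\cite{HP}
\[
L_{\alpha\beta}+L_{\beta\alpha}^\dagger+L_{j\alpha}^\dagger L_{j\beta}=0
=L_{\alpha\beta}+L_{\beta\alpha}^\dagger+L_{\alpha j}L_{\beta j}^\dagger .
\]
The coefficients predicted by the time-consecutive diagrams \cite{G04,G06} are
\begin{equation}\label{L}
L_{\alpha\beta}=-iE_{\alpha\beta}-E_{\alpha j}\ZZ_{jk}E_{k\beta},\qquad
\ZZ=(\kappa^{-1}+i\EE)^{-1}.
\end{equation}
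The inverse exists for every $\EE$, because
$\kappa^{-1}+(\kappa^{-1})^\dagger=(\kappa\kappa^\dagger)^{-1}=(\kappa^\dagger\kappa)^{-1}$
is strictly positive. The same identity yields the unitarity conditions, since
$L_{j\beta}=-i(\kappa^{-1}\ZZ)_{jk}E_{k\beta}$ and
$L_{\alpha k}=-iE_{\alpha j}(\ZZ\kappa^{-1})_{jk}$. Note also that
\begin{equation}\label{self}
L_{\alpha\beta}=-iE_{\alpha\beta}-iE_{\alpha j}\kappa_{jk}L_{k\beta}.
\end{equation}

To compare the two Fock spaces, put
\[
\iota_\lambda f=\lambda^{-1}\int f_j(s)\,g_j(s/\lambda^2)\,ds,\qquad J=1\otimes\Gamma(\iota_\lambda).
\]
The vectors $\varepsilon(\iota_\lambda f)$ are the collective coherent vectors
of \cite{AFL}. The operator $\iota_\lambda^\dagger\iota_\lambda$ is convolution
by $G^\lambda$, so it is bounded by $c^2$ and tends strongly to $1$. Therefore
\begin{equation}\label{J}
\|J\Theta\|\le\|\Theta\|_c,\qquad
\langle J\Theta,J\Theta'\rangle\to\langle\Theta,\Theta'\rangle\qquad(\Theta,\Theta'\in\DD).
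\end{equation}
We say that \emph{the Markov limit holds} if, for all $t\ge0$ and
$\Theta,\Phi\in\DD$,
\begin{equation}\label{weak}
\lim_{\lambda\to0}\langle J\Theta,U_t(\lambda)J\Phi\rangle=\langle\Theta,U_t\Phi\rangle .
\end{equation}

Fix $u\in\hh$ and a bounded, compactly supported $f$. With $f_0=1$, set
\[
M_\alpha(t)=L_{\alpha\beta}f_\beta(t),\qquad
\Phi_t=U_t\big(u\otimes\varepsilon(f)\big),\qquad \Psi_t=J\Phi_t .
\]
In the iterated series for $\Phi_t$ every annihilator acts on $\varepsilon(f)$,
and only creators remain; this is the kernel form of the solution
\cite{Maassen}. Hence $\Psi_t=X(t,0)\Psi_0$, where
\begin{equation}\label{X}
X(t,s)=\sum_{n\ge0}\ \int\limits_{t>t_n>\dots>t_1>s}
M_{\alpha_n}(t_n)\cdots M_{\alpha_1}(t_1)\otimes
a^\dagger_{\alpha_n}(t_n)\cdots a^\dagger_{\alpha_1}(t_1).
\end{equation}

We need estimates for such expressions which are uniform in $\lambda$. Call a
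family of operators $Y$ on $\DD$ \emph{of order} $O(x)$ if for every $q$ there
is a $q'$ with $\|Y\Psi\|_q\le\const\,x\|\Psi\|_{q'}$, uniformly in $\lambda$
and in times from a bounded interval. The same notation is used for vectors.
Orders multiply, and $a_j(t)$ and $a_j^\dagger(t)$ are $O(\lambda^{-1})$.

For a bounded map $\chi:\hh\to\hh\otimes\Gamma_n(\kk)$, let $\CC(\chi)$ be the
operator which creates $n$ photons with amplitude $\chi$. On
$\hh\otimes\Gamma_m(\kk)$ it is $\binom{n+m}{n}^{1/2}(\chi\otimes1)$ followed by
symmetrization. Thus if
$\chi u=bu\otimes A^\dagger(k_1)\cdots A^\dagger(k_n)\Omega$, then
$\CC(\chi)=b\otimes A^\dagger(k_1)\cdots A^\dagger(k_n)$. Since
$\binom{n+m}{n}\le2^{n+m}$,
\begin{equation}\label{C}
\|\CC(\chi)\Psi\|_q\le(\sqrt2\,q)^n\,\big\|(\chi\otimes1)(\sqrt2\,q)^N\Psi\big\| .
\end{equation}
In particular $B_l(s,t):=\int_s^ta_l^\dagger(r)dr$ is $O((t-s)^{1/2})$, for all
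$s<t$.

Collect the terms of \eqref{X} with $n$ creators and $m$ constant vertices.
Their sum is $\CC(\chi)$, where $\chi$ is the image under $\Gamma(\iota_\lambda)$
of a bounded kernel on the $n$-simplex, and
\[
\|\chi\|\le\const^{\,n+m}\,\frac{(t-s)^{n/2}}{\sqrt{n!}}\,\frac{(t-s)^m}{m!}.
\]
Summing with \eqref{C} shows that $X(t,s)=1+O((t-s)^{1/2})$. For $f\in C^1_c$
it also gives
\begin{equation}\label{short}
X(t,s)=1+M_l(t)B_l(s,t)+O(t-s).
\end{equation}
The same estimates on the white noise side show that $\Phi_t$ is a continuous
path in $\DD$.

\begin{lemma}\label{modes}
Let $f$ range either over $C_c^1$ or over the step functions. The Markov limit
holds if and only if $\|U_t(\lambda)\Psi_0-\Psi_t\|\to0$ for all $t$, $u$ and $f$.
\end{lemma}

\begin{proof}
Norm convergence and \eqref{J} give \eqref{weak} for
$\Phi=u\otimes\varepsilon(f)$. These vectors are total for $\|\cdot\|_c$, so
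\eqref{J} extends \eqref{weak} to all $\Phi$. Conversely, expand
$\|U_t(\lambda)J\Phi_0-J\Phi_t\|^2$ and use unitarity, \eqref{J}, and
\eqref{weak} with $\Theta=\Phi_t$.
\end{proof}

Since $J$ commutes with system operators $b$, the Markov limit therefore
implies convergence of $U_t(\lambda)^\dagger b\,U_t(\lambda)$ to
$U_t^\dagger b\,U_t$ in coherent matrix elements. Suppose also that the fields
are smoothed white noises, as in the example: $h=i\,d/dx$ and
$g_j=g\otimes e_j$, with $g\in L^1\cap L^2$ and $\int g=1$. After a unitary
dilation, $\iota_\lambda$ is convolution by $\lambda^{-2}g(\cdot/\lambda^2)$,
and $J\Theta\to\Theta$. In that case the Markov limit says that
$U_t(\lambda)\to U_t$ strongly.

\section{Markov Limits}

Let $H_2$ be the restriction of $H_f+W$ to the two-photon space
$\hh\otimes\Gamma_2(\kk)$. It is a bounded perturbation of $H_f$. Let $P$ be the
orthogonal projection onto $\ker H_2$. Under \eqref{moment}, define
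$T_{kl}=-T_{lk}:\hh\to\hh\otimes\Gamma_2(\kk)$ by
\begin{equation}\label{T}
\begin{split}
T_{kl}u&=E_{mj}u\otimes A^\dagger(g_m)A^\dagger(\eta_{jkl}-\eta_{jlk})\Omega,\\
\eta_{jkl}&=\int_0^\infty K_{jk}(\tau)\,g_l(-\tau)\,d\tau .
\end{split}
\end{equation}
These objects depend only on the field and on $\EE$. Our condition is
\begin{equation}\label{cond}
PT_{kl}=0\qquad\text{for all }k,l .
\end{equation}
For fixed $u\in\hh$, $f\in C_c^1$ and $t_*<\infty$, we measure the error by
\[
\Delta(\lambda)=\sup_{0\le t\le t_*}\|U_t(\lambda)\Psi_0-\Psi_t\| .
\]

\begin{theorem}\label{main}
Assume \eqref{moment}, and let $\EE$ be any bounded self-adjoint operator on
$\hh\otimes\mathbb C^d$.
\begin{enumerate}
\item[(a)] If \eqref{cond} holds, then the Markov limit holds, and
$\Delta(\lambda)\to0$, for all coefficients $E_{\alpha\beta}$ with scattering
block $\EE$. The same is true on any larger system $\hh\oplus\hh_0$ with
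scattering block $\EE\oplus0$.
\item[(b)] If \eqref{cond} fails, then there are coefficients on
$\hh\oplus\mathbb C^{d+1}$, with scattering block $\EE\oplus0$, for which the
Markov limit fails.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{rates}
Assume \eqref{moment}.
\begin{enumerate}
\item[(a)] For any $\EE$, the block $\EE+s1$ satisfies \eqref{cond} for all but
countably many real $s$.
\item[(b)] In all cases,
$\Delta(\lambda)\le\const\,\big(\lambda+\max_{k,l}\|\lambda(\lambda+iH_2)^{-1}T_{kl}\|\big)$.
\item[(c)] If $\|\EE\|\int_0^\infty\|G\|<1$, then \eqref{cond} holds and
$\Delta(\lambda)\le\const\,\lambda^{1/2}$.
\item[(d)] If $d=1$, then $\Delta(\lambda)\le\const\,\lambda$. This order is
attained when $f=0$, $t_*>0$ and $E_{11}E_{10}u\ne0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{one}
Let $d=1$ and assume only \eqref{G}. Let $E_{00}=E_{00}^\dagger$ and
$E_{10}=E_{01}^\dagger$ be bounded, and let $E_{11}$ be any self-adjoint
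operator, possibly unbounded. Then the Markov limit holds.
\end{theorem}

\subsection{The Two-Photon Defect}

We ask how nearly the smeared state $\Psi_t$ solves the regular Schr\"odinger
equation. Until Section \ref{single} we assume \eqref{moment} and take
$f\in C_c^1$. Write
\[
\CC_t(\chi)=\CC(e^{itH_f/\lambda^2}\chi),\qquad Y_t^{kl}=[M_l(t),M_k(t)]\Psi_t ,
\]
and
\[
\rho_\lambda(t)=\lambda(1+t^{-1/2})+\lambda^{-1}\|K(t/\lambda^2)\| .
\]
Since $K$ is integrable, $\int_0^{t_*}\rho_\lambda\le\const\,\lambda$.

\begin{lemma}\label{defect}
We have $a_j(t)\Psi_t=O(1)$, and
\begin{equation}\label{def}
(\partial_t+i\Upsilon_t)\Psi_t=i\sum_{k<l}\CC_t(T_{kl})Y_t^{kl}+O(\rho_\lambda(t)).
\end{equation}
\end{lemma}

\begin{proof}
Move $a_j(t)$ through \eqref{X}. It either reaches the coherent vector, or
contracts with a creator at some time $s$ and cuts the diagram there. Thus
\begin{equation}\label{pull}
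a_j(t)\Psi_t=(G^\lambda*f)_j(t)\Psi_t+\int_0^tG^\lambda_{jk}(t-s)\,X(t,s)M_k(s)\Psi_s\,ds ,
\end{equation}
which is $O(1)$.

Use $\Psi_t=X(t,s)\Psi_s$ and \eqref{short} to get
\begin{align*}
X(t,s)M_k(s)\Psi_s-M_k(t)\Psi_t&=[M_l(t),M_k(t)]B_l(s,t)\Psi_s+O(t-s)\\
&=B_l(s,t)Y_t^{kl}+O(t-s).
\end{align*}
By \eqref{moment}, the $O(t-s)$ term contributes $O(\lambda^2)$ to \eqref{pull},
and $G^\lambda*f=f+O(\lambda^2)$. Also
$\int_0^tG^\lambda=\kappa-K(t/\lambda^2)$. Exchanging the order of integration
gives
\[
\int_{-\infty}^tG^\lambda_{jk}(t-s)B_l(s,t)\,ds=\lambda A^\dagger\big(e^{ith/\lambda^2}\eta_{jkl}\big).
\]
The part of this integral with $s<0$ has order
\[
\lambda\int_{t/\lambda^2}^\infty\tau^{1/2}\|G(\tau)\|\,d\tau\le\const\,\lambda^2t^{-1/2}.
\]
Altogether,
\[
a_j(t)\Psi_t=\big(f_j(t)+\kappa_{jk}M_k(t)\big)\Psi_t
+\lambda A^\dagger\big(e^{ith/\lambda^2}\eta_{jkl}\big)Y_t^{kl}+O(\lambda\rho_\lambda(t)).
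\]
Now $\partial_t\Psi_t=M_\alpha(t)a_\alpha^\dagger(t)\Psi_t$, so
\[
(\partial_t+i\Upsilon_t)\Psi_t=a_\alpha^\dagger(t)\big\{M_\alpha(t)+iE_{\alpha0}+iE_{\alpha j}a_j(t)\big\}\Psi_t .
\]
By \eqref{self}, $M_\alpha+iE_{\alpha0}+iE_{\alpha j}(f_j+\kappa_{jk}M_k)=0$.
The term containing $\eta_{jkl}$ is $O(\lambda)$ when $\alpha=0$. When
$\alpha\ne0$ it gives the sum in \eqref{def}, because $Y^{kl}_t$ is
antisymmetric in $k,l$.
\end{proof}

The defect is of order one. It creates a pair of photons within a correlation
time of each other, with an amplitude proportional to a commutator of emission
coefficients. Commutators play a similar part in classical Wong--Zakai
approximations with several noises \cite{McShane}. For $d=1$ there is no such
term.

\subsection{Removing the Defect}

Let $\chi:\hh\to\hh\otimes\Gamma_2(\kk)$ be bounded, with $H_2\chi$ bounded, and
let $Y_t$ be one of the $Y^{kl}_t$. We claim that
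\begin{equation}\label{corr}
(\partial_t+i\Upsilon_t)\,\lambda^2\CC_t(\chi)Y_t=\CC_t(iH_2\chi)Y_t+O(\lambda\|\chi\|).
\end{equation}
Indeed, $\lambda^2\partial_t\CC_t(\chi)=\CC_t(iH_f\chi)$, and the commutation
relations give
\[
\lambda^2E_{jk}a_j^\dagger(t)a_k(t)\,\CC_t(\chi)=\CC_t(W\chi)+\lambda^2E_{jk}a_j^\dagger(t)\,\CC_t(\chi)\,a_k(t).
\]
The last term is $O(\lambda\|\chi\|)$ on $Y_t$, because $a_k(t)Y_t=O(1)$ by
Lemma \ref{defect}. Both $\partial_tY_t$ and the rest of $\Upsilon_t$ are
$O(\lambda^{-1})$. This proves \eqref{corr}.

For $\delta>0$ put
\[
\chi_{kl}=(\delta+iH_2)^{-1}T_{kl},\qquad
\widetilde\Psi_t=\Psi_t-i\lambda^2\sum_{k<l}\CC_t(\chi_{kl})Y_t^{kl}.
\]
Since $iH_2\chi_{kl}=T_{kl}-\delta\chi_{kl}$, equations \eqref{def} and
\eqref{corr} show that
\[
(\partial_t+i\Upsilon_t)\widetilde\Psi_t=i\sum_{k<l}\CC_t(\delta\chi_{kl})Y_t^{kl}
+O\big(\rho_\lambda(t)+\lambda\max\|\chi_{kl}\|\big).
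\]
Apply \eqref{duhamel} to $\widetilde\Psi_t$, and then use \eqref{C} and
$\|\iota_\lambda\|\le c$. The result is
\begin{equation}\label{master}
\begin{split}
\Delta(\lambda)\le{}&\const\,\lambda\big(1+\max\|\chi_{kl}\|\big)\\
&+2\sum_{k<l}\int_0^{t_*}\big\|(\delta\chi_{kl}\otimes1)(\sqrt2\,c)^N[M_l(t),M_k(t)]\Phi_t\big\|\,dt ,
\end{split}
\end{equation}
with a constant independent of $\lambda$ and $\delta$.

\begin{proof}[Proof of Theorem \ref{main}(a)]
The integrals in \eqref{master} do not depend on $\lambda$. By the spectral
theorem, $\delta\chi_{kl}$ is bounded uniformly in $\delta$ and converges
strongly to $PT_{kl}=0$ as $\delta\to0$. So the integrals tend to zero by
dominated convergence. Let $\lambda\to0$ and then $\delta\to0$, and apply Lemma
\ref{modes}. For the block $\EE\oplus0$, the operator $H_2$ is a direct sum and
$T_{kl}$ becomes $T_{kl}\oplus0$, so \eqref{cond} still holds.
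\end{proof}

\subsection{Bound States and the Converse}

To prove the converse we must detect the photon pairs trapped in $\ker H_2$.
For this we need to know what is left when one photon of a bound pair is
absorbed. We write $h$ for $1\otimes h$, and $\langle g|$ for the partial inner
product $\hh\otimes\kk\to\hh$.

\begin{lemma}\label{bound}
If $\chi\in\ker H_2$, then each $A(g_m)\chi$ belongs to
\[
\mathrm{Ran}\,h+\hh\otimes\mathrm{span}\{g_1,\dots,g_d\}.
\]
\end{lemma}

\begin{proof}
For $y\in L^2(\mathbb R_+;\hh\otimes\mathbb C^d)$ let
$Iy=\int_0^\infty y_j(\tau)\otimes g_j(-\tau)\,d\tau$. This is a bounded map,
since $\iota_1$ is. Likewise $\tau\mapsto\langle g_m(\tau)|\psi$ is
square-integrable for every $\psi\in\hh\otimes\kk$. Put
\[
\phi_m=A(g_m)\chi,\qquad\psi_j=E_{jk}\phi_k,\qquad y^m_j(\tau)=\langle g_m(\tau)|\psi_j .
\]
The eigenvalue equation reads $H_f\chi=-A^\dagger(g_j)\psi_j$, whence
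\[
\chi-e^{-i\sigma H_f}\chi=-i\int_0^\sigma A^\dagger(g_j(-\tau))\,e^{-i\tau h}\psi_j\,d\tau .
\]
Apply $A(g_m)$ and let $\sigma\to\infty$. The second term on the left tends
weakly to zero, so
\[
\phi_m=-i\int_0^\infty G_{mj}(\tau)e^{-i\tau h}\psi_j\,d\tau-iIy^m .
\]
Integrating by parts with $G=-K'$ and $K\in L^1$, we obtain
\begin{equation}\label{phim}
\big((1+i\kappa\EE)\phi\big)_m\in\mathrm{Ran}\,h-iIy^m .
\end{equation}
The matrix $1+i\kappa\EE=\kappa\ZZ^{-1}$ has a bounded inverse.

Let $\mathcal S$ be the space of those $\psi$ for which each function
$\tau\mapsto\langle g_n(\tau)|\psi$ on $\mathbb R_+$ is the derivative of an
$L^2$ function. It is invariant under bounded operators on $\hh$. It contains
the ranges of $h$ and of $I$, because
\begin{align*}
\langle g_n(\tau)|h\zeta&=i\frac d{d\tau}\langle g_n(\tau)|\zeta,\\
\langle g_n(\tau)|Iy&=-\frac d{d\tau}\int_0^\infty K_{nj}(\tau+\sigma)y_j(\sigma)\,d\sigma ,
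\end{align*}
and the last integral is in $L^2$ by Young's inequality. By \eqref{phim}, all
the $\phi_m$ and $\psi_j$ lie in $\mathcal S$. So $y^m=(z^m)'$ with $z^m$ in
the Sobolev space $H^1$. One more integration by parts gives
\[
Iy^m=-z^m_j(0)\otimes g_j+ih\,Iz^m .
\]
Substituting in \eqref{phim} and inverting $1+i\kappa\EE$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Fix $k,l$ and $u\in\hh$ with $\chi:=PT_{kl}u\ne0$. Adjoin orthonormal vectors
$b_1,\dots,b_d,v$ to $\hh$, and let $\EE$ vanish on them. Choose
\[
E_{00}=0,\qquad E_{m0}=|v\rangle\langle b_m|+|u_m\rangle\langle v|,\qquad
u_m=(1+i\EE\kappa)_{ml}\,u .
\]
Then \eqref{L} gives
\[
L_{m0}=-i\big(|v\rangle\langle b_m|+\delta_{ml}|u\rangle\langle v|\big),\qquad
L_{00}b_n=-\kappa_{mn}b_m ,
\]
and $L_{00}$ leaves $\mathbb Cv$ and $\hh$ invariant.

Start from $\Psi_0=b_k\otimes\Omega$, with $f=0$. The component of $\Psi_t$
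along $b_m$ is $(e^{-t\kappa})_{mk}\Omega$. Moreover
$M_nM_m=-\delta_{nl}|u\rangle\langle b_m|$. By Lemma \ref{defect}, the difference
$D_t=\Psi_t-U_t(\lambda)\Psi_0$ therefore satisfies
\begin{equation}\label{D}
(\partial_t+i\Upsilon_t)D_t=-i\,(e^{-t\kappa})_{mk}\,e^{itH_f/\lambda^2}T_{ml}u+O(\rho_\lambda(t)).
\end{equation}

We now construct a vector of bounded energy whose two-photon part is $\chi$. We
have $V\chi=v\otimes\xi$, where $\xi\in\kk$ is the partial inner product of
$A(g_m)\chi$ with $u_m$, summed over $m$. By Lemma \ref{bound},
$\xi=h\zeta+x_mg_m$ for some $\zeta\in\mathrm{Dom}\,h$ and $x_m\in\mathbb C$. Put
\[
\theta=\chi-x_m\,b_m\otimes\Omega-\lambda\,v\otimes\zeta .
\]
Since $H_2\chi=0$ and $V(b_m\otimes\Omega)=v\otimes g_m$,
\[
H_\lambda\theta=\lambda^{-1}v\otimes(\xi-x_mg_m-h\zeta)-V(v\otimes\zeta)=-V(v\otimes\zeta).
\]
Thus $\theta_t=e^{itH_f/\lambda^2}\theta$ is bounded uniformly in $\lambda$, and
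so is $(\partial_t+i\Upsilon_t)\theta_t=ie^{itH_f/\lambda^2}H_\lambda\theta$.
Differentiate $\langle\theta_t,D_t\rangle$, use \eqref{D} and integrate from
$D_0=0$. We find
\[
\Big|\int_0^t(e^{-s\kappa})_{mk}\langle\chi,T_{ml}u\rangle\,ds\Big|
\le\const\Big(\lambda+\|D_t\|+\int_0^t\|D_s\|\,ds\Big).
\]
If the Markov limit held, the right side would tend to zero, by Lemma
\ref{modes} and bounded convergence. The integral on the left does not depend
on $\lambda$, so it would vanish for all $t$. But its derivative at $t=0$ is
$\langle\chi,T_{kl}u\rangle=\|\chi\|^2>0$.
\end{proof}

\subsection{Genericity and Rates}

We now prove Theorem \ref{rates}.

\smallskip\noindent\emph{Part (a).} The argument is familiar from the theory of
rank one perturbations. Replacing $\EE$ by $\EE+s1$ adds
$sA^\dagger(g_j)A(g_j)$ to $H_2$. For each $s$ at which the resulting operator
has a kernel, choose a non-zero $\chi_s$ in it, and let
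\[
\phi_s=(A(g_j)\chi_s)_j\in\hh\otimes\kk\otimes\mathbb C^d .
\]
If $\phi_s=0$ then $H_f\chi_s=0$, which is impossible because
$e^{-i\tau H_f}\to0$ weakly on the two-photon space. Subtracting the eigenvalue
equations gives $(s-s')\langle\phi_s,\phi_{s'}\rangle=0$. A separable space
contains only countably many orthogonal non-zero vectors, so $P=0$ for all but
countably many $s$.

\smallskip\noindent\emph{Part (b).} Take $\delta=\lambda$ in \eqref{master}.

\smallskip\noindent\emph{Part (c).} For $v$ in
$(L^2\cap L^\infty)(\mathbb R_+;\hh\otimes\mathbb C^d\otimes\mathbb C^d)$, define
\[
R[v]=\int_0^\infty v_{jn}(\tau)\otimes A^\dagger(g_j)A^\dagger(g_n(-\tau))\Omega\,d\tau
\]
and $Q[v]=(\delta+iH_f)^{-1}R[v]$. Explicitly,
\[
Q[v]=\int_0^\infty\!\!\int_0^\infty e^{-\delta\sigma}v_{jn}(\tau)\otimes
A^\dagger(g_j(-\sigma))A^\dagger(g_n(-\sigma-\tau))\Omega\,d\sigma\,d\tau ,
\]
so $\|Q[v]\|\le c^2(2\delta)^{-1/2}\|v\|_2$. Contracting $A(g_m)$ with either
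creator shows that
\[
(\delta+iH_2)Q[v]=R[v+i\EE\mathcal Gv],
\]
where $\EE$ acts on $\hh$ and the first index, and
\[
(\mathcal Gv)_{mn}(s)=\int_0^se^{-\delta\sigma}G_{mj}(\sigma)v_{jn}(s-\sigma)\,d\sigma
+e^{-\delta s}\int_s^\infty G_{mj}(\sigma)v_{nj}(\sigma-s)\,d\sigma .
\]
Let $\gamma(s)=\int_s^\infty\|G\|$, which is in $L^2$ by \eqref{moment}. Then
\[
\|\mathcal Gv\|_\infty\le\gamma(0)\|v\|_\infty,\qquad
\|\mathcal Gv\|_2\le\gamma(0)\|v\|_2+\|\gamma\|_2\|v\|_\infty .
\]
We have assumed $\|\EE\|\gamma(0)<1$. For small $\nu>0$, the map $\EE\mathcal G$
is therefore a strict contraction in the norm $\|v\|_\infty+\nu\|v\|_2$,
uniformly in $\delta$.

By \eqref{T}, $T_{kl}u=R[v^0]$ with
$\|v^0\|_\infty+\|v^0\|_2\le\const\,\|u\|$. Solving $v+i\EE\mathcal Gv=v^0$ gives
$(\delta+iH_2)^{-1}T_{kl}u=Q[v]$, and so
\[
\|\delta(\delta+iH_2)^{-1}T_{kl}\|\le\const\,\delta^{1/2}.
\]
This implies \eqref{cond}, and the rate follows from (b).

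\smallskip\noindent\emph{Part (d).} Since $T_{11}=0$, the upper bound follows
from (b). For the lower bound take $f=0$ and $t=\lambda^2\tau$ with $\tau$ fixed.
Let $S(\tau,\sigma)$ be the propagator of
$E_{11}A^\dagger(g_1(\tau))A(g_1(\tau))$. Expanding to first order in $\lambda$,
\[
U_t(\lambda)\Psi_0-\Psi_t=\lambda\int_0^\tau\big(-iS(\tau,\sigma)E_{10}-L_{10}\big)\,
u\otimes g_1(\sigma)\,d\sigma+O(\lambda^2).
\]
The integral does not depend on $\lambda$. Its derivative at $\tau=0$ is
\[
-i\big(1-(1+i\kappa E_{11})^{-1}\big)E_{10}u\otimes g_1 ,
\]
which is non-zero when $E_{11}E_{10}u\ne0$. So the integral is non-zero for
small $\tau>0$. \qed

\subsection{One Channel}\label{single}

It remains to prove Theorem \ref{one}. Without \eqref{moment}, the remainders in
Lemma \ref{defect} need not be small. We shall instead cancel the singular
terms exactly, using vectors of the pseudo-exponential type found in
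\cite{Cheb,BGGN}.

We first explain the meaning of the theorem for unbounded $E_{11}$. The
coefficients \eqref{L} are read as
\begin{align*}
L_{11}&=-iE_{11}(1+i\kappa E_{11})^{-1},&L_{10}&=-i(1+i\kappa E_{11})^{-1}E_{10},\\
L_{01}&=-iE_{01}(1+i\kappa E_{11})^{-1},&L_{00}&=-iE_{00}-i\kappa E_{01}L_{10}.
\end{align*}
They are bounded, because $\mathrm{Re}\,\kappa=\frac12$. They satisfy the
unitarity conditions, as one sees by truncating $E_{11}$ and taking strong
limits. The propagator of the scattering term is the direct sum of its
propagators on bounded spectral subspaces of $E_{11}$. It commutes with $N$, so
the Dyson series in the other terms defines $U^\lambda(t,s)$ as before. Formula
\eqref{duhamel} remains valid if, in addition, $E_{11}a_1(r)\Psi_r$ is
continuous in $\DD$. To see this, prove it for the scattering propagator with a
spectral cut-off, which commutes with that propagator; then remove the cut-off
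and pass to the interaction picture.

\begin{proof}[Proof of Theorem \ref{one}]
By Lemma \ref{modes} we may take $f$ to be a step function. By unitarity it is
enough to show that
\begin{equation}\label{step}
J\Phi_t-U^\lambda(t,t_0)J\Phi_{t_0}\to0
\end{equation}
whenever $f$ has a constant value $z$ on $[t_0,t]$. Then $M_0$ and $M_1$ are
constant on this interval.

On the white noise space put $X_0(r,s)=\exp\{M_1\otimes A^\dagger(1_{[s,r]})\}$.
For $t_0\le s\le t$, let $\DD_s$ be the closed span in $\DD$ of the vectors
$v\otimes\varepsilon(\varphi)$ with $\varphi=z$ on $[s,t]$. It is invariant under
system operators, and under creators supported in $(-\infty,s]$. Hence it
contains $\Phi_s$ and $M_0\Phi_s$. We claim that, for $\Theta\in\DD_s$,
\begin{equation}\label{claim}
\mathcal R_s\Theta:=JX_0(t,s)\Theta-U^\lambda(t,s)J\Theta
+\int_s^tU^\lambda(t,r)M_0JX_0(r,s)\Theta\,dr\longrightarrow0 .
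\end{equation}

The maps $\mathcal R_s$ from $\DD$ to the Hilbert space are equicontinuous in
$\lambda$ and $s$. So it suffices to treat
$\Theta=X_0(s,s-\nu)\,v\otimes\varepsilon(\varphi)$, where $\nu>0$ and
$\varphi\in C_c^1$ equals $z$ on $[s,t]$; such vectors approximate the
generators of $\DD_s$. For $r\in[s,t]$ set
\[
z_\lambda(r)=(G^\lambda*\varphi)(r),\qquad\kappa_\lambda(r)=\int_0^{r-s+\nu}G^\lambda .
\]
These converge uniformly to $z$ and $\kappa$. Their total variations on $[s,t]$
tend to zero, because $G^\lambda*\varphi'\to\varphi'=0$ uniformly there and
$\int_\nu^\infty|G^\lambda|\to0$. For small $\lambda$ define
\[
M^\lambda(r)=-i(1+i\kappa_\lambda E_{11})^{-1}E_{10}-iz_\lambda E_{11}(1+i\kappa_\lambda E_{11})^{-1}.
\]
This expression is norm-analytic in $(\kappa_\lambda,z_\lambda)$ near
$(\kappa,z)$. So $M^\lambda\to M_1$ uniformly, and
$\int_s^t\|\partial_rM^\lambda\|\,dr\to0$. Consequently
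\[
\Xi_r=\exp\{M^\lambda(r)\otimes B_1(s-\nu,r)\}\,v\otimes\varepsilon(\iota_\lambda\varphi)
\]
differs from $JX_0(r,s)\Theta$ by $o(1)$, uniformly in $r$.

The commutation relations give, with no remainder,
\[
a_1(r)\Xi_r=(z_\lambda+\kappa_\lambda M^\lambda)\Xi_r
=(1+i\kappa_\lambda E_{11})^{-1}(z_\lambda-i\kappa_\lambda E_{10})\Xi_r .
\]
This lies in the domain of $E_{11}$, and
$(E_{10}+E_{11}a_1(r))\Xi_r=iM^\lambda\Xi_r$. Since
\[
\partial_r\Xi_r=M^\lambda a_1^\dagger(r)\Xi_r+O(\|\partial_rM^\lambda\|),
\]
the terms containing $a_1^\dagger(r)$ cancel exactly, leaving
\begin{align*}
(\partial_r+i\Upsilon_r)\Xi_r&=i\big(E_{00}+E_{01}(z_\lambda+\kappa_\lambda M^\lambda)\big)\Xi_r+O(\|\partial_rM^\lambda\|)\\
&=-M_0\Xi_r+o(1)+O(\|\partial_rM^\lambda\|).
\end{align*}
Now \eqref{duhamel} gives \eqref{claim}.

Finally, sorting the diagrams of $\Phi_r$ by their last constant vertex yields
\[
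\Phi_r=X_0(r,t_0)\Phi_{t_0}+\int_{t_0}^rX_0(r,s)M_0\Phi_s\,ds,\qquad t_0\le r\le t .
\]
Using this and Fubini's theorem, we find
\[
J\Phi_t-U^\lambda(t,t_0)J\Phi_{t_0}=\mathcal R_{t_0}\Phi_{t_0}+\int_{t_0}^t\mathcal R_sM_0\Phi_s\,ds .
\]
So \eqref{step} follows from \eqref{claim} by dominated convergence.
\end{proof}

\section{Conclusions}

The white noise description of a system can fail although the two-point
function converges to a delta-function and the expected coefficients are well
defined. For finitely many channels satisfying \eqref{moment}, the only
obstruction is the production of bound pairs of photons with zero total energy.
The smallness condition of the diagrammatic method, measured by
$\int_0^\infty\|G\|$, is one way to exclude this. In a single channel the
amplitude for such production vanishes, and the limit of \cite{G04} holds with
no condition on $E_{11}$ beyond self-adjointness.

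Some questions remain. Condition \eqref{cond} is exact as a condition on the
scattering block, with $d+1$ non-scattering levels allowed in the converse. For
particular emission coefficients the limit may hold without it: this happens,
by \eqref{master}, whenever the $M_j(t)$ commute. We have not shown that the
exponent $\frac12$ in Theorem \ref{rates}(c) is optimal, and we have computed
the anomalous limit only in the example of Proposition \ref{atom}. Formula
\eqref{anomalous} suggests that, in general, the bound pairs should be counted
as additional states of the system.

\begin{thebibliography}{99}

\bibitem{AFL} L.~Accardi, A.~Frigerio and Y.~G.~Lu, The weak coupling limit as
a quantum functional central limit, \emph{Commun. Math. Phys.} \textbf{131}
(1990), 537--570.

\bibitem{BGGN} L.~Bouten, R.~Gohm, J.~Gough and H.~Nurdin, A Trotter--Kato
theorem for quantum Markov limits, arXiv:1409.2260.

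\bibitem{BvHS} L.~Bouten, R.~van Handel and A.~Silberfarb, Approximation and
limit theorems for quantum stochastic models with unbounded coefficients,
\emph{J. Funct. Anal.} \textbf{254} (2008), 3123--3147.

\bibitem{Cheb} A.~M.~Chebotarev, Quantum stochastic differential equation is
unitary equivalent to a symmetric boundary value problem in Fock space,
arXiv:quant-ph/9702061.

\bibitem{DdR} J.~Derezi\'nski and W.~De Roeck, Extended weak coupling limit for
Pauli--Fierz operators, arXiv:math-ph/0610054.

\bibitem{G04} J.~Gough, Feynman diagrams and the quantum stochastic calculus,
arXiv preprint, November 2004.

\bibitem{G05} J.~Gough, Quantum flows as Markovian limit of emission,
absorption and scattering interactions, \emph{Commun. Math. Phys.}
\textbf{254} (2005); arXiv:quant-ph/0309056.

\bibitem{G06} J.~Gough, Quantum Stratonovich calculus and the quantum
Wong--Zakai theorem, \emph{J. Math. Phys.} \textbf{47} (2006);
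arXiv:math-ph/0511046.

\bibitem{GvH} J.~Gough and R.~van Handel, Singular perturbation of quantum
stochastic differential equations with coupling through an oscillator mode,
arXiv:math-ph/0609015.

\bibitem{HP} R.~L.~Hudson and K.~R.~Parthasarathy, Quantum Ito's formula and
stochastic evolutions, \emph{Commun. Math. Phys.} \textbf{93} (1984), 301--323.

\bibitem{Kurtz} T.~G.~Kurtz, A limit theorem for perturbed operator semigroups
with applications to random evolutions, \emph{J. Funct. Anal.} \textbf{12}
(1973), 55--67.

\bibitem{Maassen} H.~Maassen, Quantum Markov processes on Fock space described
by integral kernels, in \emph{Quantum Probability and Applications II},
Lecture Notes in Math. \textbf{1136}, Springer, 1985.

\bibitem{McShane} E.~J.~McShane, Stochastic differential equations and models
of random processes, \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}
\textbf{3} (1972), 263--294.

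\bibitem{Pule} J.~V.~Pul\'e, The Bloch equations, \emph{Commun. Math. Phys.}
\textbf{38} (1974), 241--256.

\bibitem{Reese} T.~J.~Reese, The quantum stochastic limit for non-Markovian
driving processes, arXiv:2611.06202.

\end{thebibliography}

\end{document}
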